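\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\def\Exp{{\sf E}}
\def\prob{{\sf Pr}}
\def\CH{{\mathcal{CH}}}
\def\T{{\mathcal T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Kinetic Triangulation in the Plane with Fewer Discrete Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe a randomized triangulation of $n$ moving points in the plane that
undergoes $O(n^2\beta_{s+2}^2(n)\log n)$ discrete changes in expectation.
Here $s$ bounds the number of times that any three points are collinear, and
$\beta_{s+2}(n)=\lambda_{s+2}(n)/n$ is the extremely slowly growing factor in
the length of Davenport--Schinzel sequences of order $s+2$. This improves the
bound $O(n^2\beta_{s+2}(n)\log^2 n)$ of Kaplan, Rubin and Sharir by almost a
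factor of $\log n$. When the trajectories are known in advance, the new bound
can be attained deterministically. We also show how to maintain the
triangulation with a kinetic data structure of linear size, which processes
an expected number of $O(n^2\beta_{s+2}(n)\log n)$ events in
$O(n^2\beta_{s+2}(n)\log^2 n)$ expected total time.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

Let $P$ be a set of $n\ge 4$ points that move continuously in the plane from
time $0$ on. We want to keep, at all times, a triangulation of the convex hull
$\CH(P)$ whose vertex set is exactly $P$. The cost of doing so is measured by
the number of \emph{discrete changes}, that is, insertions and deletions of
edges.

A time is \emph{critical} if three points of $P$ are collinear at that time.
We assume that each triple is collinear at most $s$ times, for a constant $s$.
We also make the customary general position assumptions: time $0$ is not
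critical, and at each critical time exactly one triple is collinear and its
orientation flips. Generic piecewise-algebraic motions of constant description
complexity satisfy these conditions. Let $\lambda_{s+2}(n)$ be the maximum
length of a Davenport--Schinzel sequence of order $s+2$ on $n$ symbols, and put
\[
\beta=\beta_{s+2}(n)=\lambda_{s+2}(n)/n .
\]
For fixed $s$, this function grows more slowly than $\log^* n$ \cite{SA}.

In the worst case $\Omega(n^2)$ changes are unavoidable, even if Steiner points
are allowed \cite{ABBGH}. For the Delaunay triangulation, the general upper
bound is nearly cubic. Rubin \cite{Rubin} reduced it to $O(n^{2+\varepsilon})$
for a class of motions that includes straight-line motion at unit speed.
Delaunay triangulations under polygonal distance functions change a
near-quadratic number of times \cite{Chew,AKRS}, but they need not cover
$\CH(P)$.

The first near-quadratic bound for a triangulation of the entire hull,
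$n^2 2^{O(\sqrt{\log n\log\log n})}$, is due to Agarwal, Wang and Yu
\cite{AWY}, who repeatedly refine a triangulation of a random sample. Kaplan,
Rubin and Sharir \cite[Theorem 3.6]{KRS} obtained an expected bound of
$O(n^2\beta\log^2 n)$, which to our knowledge is the best one known. They
encode a pseudo-triangulation by a treap on the $x$-order of the points, and cut
each pseudo-triangle by chords in a random order. Each of these two stages
contributes a logarithmic factor.

\medskip
\noindent{\bf Kinetic data structures.}
A \emph{kinetic data structure} (KDS) \cite{BGH} stores a collection of
\emph{certificates}, simple geometric conditions that together imply that the
current output is correct. Their failure times are kept in a priority queue.
Each failure is an \emph{event}, at which the output and the certificates are
repaired. A KDS is judged by its size (compactness), the number of events
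(efficiency), the time per event (responsiveness), and the number of
certificates that involve any one point (locality). The KDS of
\cite[Theorem 4.2]{KRS} has linear size and processes an expected number of
$O(n^2\beta\log n)$ events, each in $O(\log^2 n)$ expected time. It is also
local in expectation.

\medskip
\noindent{\bf Our result.}
Section \ref{Sec:Static} defines a triangulation $\T(P)$ in two stages. We
first build the convex hull incrementally, in a random order, and record the
triangles that are added to it. We call them \emph{cells}. The points that do
not enlarge the hull end up inside the cells. We then insert the points of each
cell in their angular order about one of its corners, splitting a triangle into
three each time.

Section \ref{Sec:Changes} shows that $\T(P)$ undergoes
\[
O(n^2\beta^2\log n)
\]
discrete changes in expectation (Theorem \ref{Thm:Changes}). This improves
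\cite{KRS} by a factor of $\log n/\beta$. The saving comes from the second
stage. Inside a cell, every edge is determined by an envelope of univariate
functions, so a cell visited by $w$ points causes only $O(w^2\beta)$ changes,
with no logarithmic factor. The expected sum of $w^2$ over all cells is
$O(n^2\beta\log n)$. For known trajectories, a suitable order can be found
deterministically (Corollary \ref{Cor:Det}). A gap of $\beta^2\log n$ from the
lower bound remains.

Section \ref{Sec:KDS} gives a KDS of linear size for $\T(P)$. It has the same
bound on the number of events as that of \cite{KRS}, and its expected running
time exceeds this bound by a factor of $O(\log n)$. It is weaker in two
respects: an individual event may be expensive, and the structure is not local.

The ingredients have a history. The first stage is the \emph{placing
triangulation} \cite{DRS} for a random order, and we analyze it by the method
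of Clarkson and Shor \cite{CS}. Refining the triangulation of a sample is the
approach of \cite{AWY}, and a fixed random order of the moving points is used
in \cite{KRS}. The second stage is described by a Cartesian tree \cite{Vui},
and is a relative of Schnyder's construction of a triangulation from three
linear orders \cite{Sch}. Envelope arguments like ours appear in the work on
polygonal distance functions \cite{Chew,AKRS}. What is new is the combination,
in which the moving corners of the cells take over the role of fixed
directions, and the bound that it yields.

\section{The Static Scheme}\label{Sec:Static}

Fix a uniformly random order $p_1,\ldots,p_n$ of $P$, chosen independently of
the motion. The words \emph{precedes} and \emph{first point}, applied to points
of $P$, refer to this order. In this section we consider a fixed non-critical
time.

\medskip
\noindent{\bf The cells.}
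For distinct $a,b\in P$, let $H(a,b)$ be the set of points of $P$ that lie
strictly to the left of the line directed from $a$ to $b$. A triple $(a,b,c)$
is a \emph{cell} if $c$ is the first point of $H(a,b)$ and both $a$ and $b$
precede $c$. We call $(a,b)$ its \emph{base} and $c$ its \emph{apex}, and we
identify the cell with the triangle $abc$. Each ordered pair is the base of at
most one cell.

\begin{lemma}\label{Lem:Cells}
The cells form a triangulation of $\CH(P)$. Its vertices are $p_1$, $p_2$, and
the points $p_i$ that lie outside $\CH(\{p_1,\ldots,p_{i-1}\})$. Every other
point of $P$ is interior to a cell.
\end{lemma}

\begin{proof}
Put $P_i=\{p_1,\ldots,p_i\}$. The triple $(a,b,p_i)$ is a cell exactly when
$a,b\in P_{i-1}$, the set $H(a,b)$ misses $P_{i-1}$, and $p_i\in H(a,b)$. In
other words, $ab$ is an edge of $\CH(P_{i-1})$ that is visible from $p_i$. (The
segment $\CH(P_2)$ counts as two opposite edges.) Joining $p_i$ to all these
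edges extends a triangulation of $\CH(P_{i-1})$ to one of $\CH(P_i)$, so the
first two claims follow by induction. The last one holds because no three
points are collinear.
\end{proof}

\noindent{\bf Triangulating a cell.}
Fix a cell $(a,b,c)$, and let $Q$ be the set of points of $P$ in its interior.
For $p\in Q\cup\{c\}$ put
\[
\theta(p)=\angle bap,\qquad \varphi(p)=\angle abp ,
\]
and put $\theta(b)=0$ and $\varphi(b)=\infty$. Starting from the triangle
$abc$, insert the points of $Q$ in decreasing order of $\varphi$, and join each
of them to the three corners of the triangle that currently contains it. Doing
this in every cell gives a triangulation of $\CH(P)$ with vertex set $P$. This
is our triangulation $\T(P)$.

The edges inside the cell have a direct description. List $Q\cup\{b,c\}$ in
increasing order of $\theta$, so that the list starts with $b$ and ends with
$c$. For $p\in Q$, let $L(p)$ and $R(p)$ be the nearest elements to the left
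and to the right of $p$ in this list whose $\varphi$-value exceeds
$\varphi(p)$. Both exist, since $b$ and $c$ qualify.

\begin{lemma}\label{Lem:Inner}
The edges of $\T(P)$ in the interior of the cell are $pa$, $pL(p)$ and $pR(p)$,
for $p\in Q$.
\end{lemma}

\begin{proof}
We maintain the following invariant. If $v,v'$ are consecutive in the
$\theta$-order of $b$, $c$ and the points inserted so far, then $avv'$ is a
face of the current triangulation. This holds at the start.

When $p$ is inserted, the points of the list that are already present are those
with a larger $\varphi$-value. Hence $L(p)$ and $R(p)$ are consecutive among
them, and $aL(p)R(p)$ is a face. Since
$\theta(L(p))<\theta(p)<\theta(R(p))$, the ray from $a$ through $p$ meets the
open segment $L(p)R(p)$. The line $bp$ strictly separates $a$ from $R(p)$. It
also strictly separates $a$ from $L(p)$, unless $L(p)=b$. It therefore
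separates $a$ from the open segment, so the ray reaches $p$ before it reaches
the segment. Thus $p$ is interior to $aL(p)R(p)$. It is joined to these three
points, and the invariant is restored.
\end{proof}

\section{Counting the Discrete Changes in $\T(P)$}\label{Sec:Changes}

We now let the points move, keeping their random order fixed. We use two
standard facts \cite{SA}. First, given $N$ continuous functions, each defined
on an interval and any two agreeing at most $s$ times, their lower or upper
envelope has at most $\lambda_{s+2}(N)$ pieces. Second,
$\lambda_{s+2}(Cm)=O(m\beta)$ for any constant $C$ and all $1\le m\le n$.

The \emph{lifespan} of a cell is a maximal time interval during which it
exists. As in \cite{KRS}, the same triple with two different lifespans counts
as two different objects. For a cell $\Delta=(a,b,c)$, let $K(\Delta)$ be the
set of points that belong to $H(a,b)$ at some time during its lifespan, and
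call $w(\Delta)=|K(\Delta)|$ its \emph{weight}. The set $K(\Delta)$ contains
every point that visits the interior of $\Delta$. Its first point is $c$, so
$a$ and $b$ precede all its points. We will bound the number of changes in
terms of
\[
W=\sum_\Delta w(\Delta)^2 ,
\]
where the sum extends over all cells that exist at some time.

\medskip
\noindent{\bf Changes inside a cell.}

\begin{proposition}\label{Prop:Cell}
During the lifespan of a cell $\Delta$, the edges in its interior undergo
$O(w(\Delta)^2\beta)$ insertions and deletions.
\end{proposition}

\begin{proof}
Write $\Delta=(a,b,c)$ and $w=w(\Delta)$, and fix
$p\in K(\Delta)\setminus\{c\}$. By Lemma \ref{Lem:Inner}, it suffices to show
that the edges $pa$, $pL(p)$ and $pR(p)$ change $O(w\beta)$ times. The edge
$pa$ is present exactly when $p\in Q$, and $p$ crosses the boundary of $\Delta$
at most $3s$ times.

Call $q\in K(\Delta)\setminus\{p\}$ a \emph{candidate}, at a given time in the
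lifespan, if
\[
p\in Q,\qquad q\in Q\cup\{c\},\qquad \theta(q)>\theta(p),\qquad
\varphi(q)>\varphi(p).
\]
These conditions depend only on the orientations of the triples in
$\{a,b,c,p,q\}$. Hence $q$ is a candidate during at most $10s+1$ time
intervals. Regard $\theta(q)$ as a function of time, and restrict it to each of
these intervals. Over all $q$, we obtain $O(w)$ continuous functions. Functions
of the same point have disjoint domains. Functions of distinct points $q,q'$
agree only when $a,q,q'$ are collinear, which happens at most $s$ times.

Whenever $p\in Q$, the point $R(p)$ is the candidate that attains the lower
envelope of these functions. So $R(p)$ changes $O(w\beta)$ times. The same
argument applies to $L(p)$, with $b$ in place of $c$, the condition
$\theta(q)<\theta(p)$, and the upper envelope.
\end{proof}

\noindent{\bf Changes in the set of cells.}
The cell with base $(a,b)$ can appear, disappear or be replaced only when
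$H(a,b)$ changes, that is, when a third point crosses the line $ab$.

At a critical time $t$, the line through the collinear triple bounds two open
halfplanes, which we call the \emph{sides} at $t$. The \emph{depth} of a side
is the number of points of $P$ in it. A side is \emph{late} if all three
collinear points precede every point in it. A side of depth $k$ is late with
probability $1/\binom{k+3}{3}$.

\begin{lemma}\label{Lem:Late}
Let $a,b,d$ be collinear at time $t$, and let $\sigma$ be the side to the left
of the line directed from $a$ to $b$. If $\sigma$ is not late, then no cell
with base $(a,b)$ is created or destroyed at $t$. If $\sigma$ is late, then the
following hold at times close to $t$.
\begin{enumerate}
\item[(i)] While $d\notin H(a,b)$, the pair $(a,b)$ is the base of a cell whose
apex is the first point in $\sigma$. There is no such cell if $\sigma$ has
depth $0$.
\item[(ii)] While $d\in H(a,b)$, the triple $(a,b,d)$ is a cell if $a$ and $b$
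precede $d$. Otherwise no cell has base $(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the set of points in $\sigma$. At time $t$ the set $H(a,b)$ switches
between $S$ and $S\cup\{d\}$. If $\sigma$ is late, then (i) and (ii) follow
from the definition of a cell. Otherwise the first point $v$ of $S$ precedes
one of $a,b,d$. If $v$ precedes $d$, then $v$ is the first point of $H(a,b)$
both before and after $t$, and nothing changes. If $v$ precedes $a$ or $b$,
then no cell has base $(a,b)$ either before or after $t$.
\end{proof}

The next bound is known; see, e.g., \cite[Section 2]{Rubin}. We prove it in
order to confirm that it needs only our assumptions on the motion.

\begin{lemma}\label{Lem:Shallow}
For $0\le k<n$, the number of sides of depth at most $k$, over all critical
times, is $O((k+1)n^2\beta)$.
\end{lemma}

\begin{proof}
We first show that any subset of $r\ge 3$ points has $O(r^2\beta)$ sides of
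depth $0$, where depth is measured within the subset. For each point $p$ of the
subset fix another one, $o_p$. Charge a side of depth $0$ to an extreme point
$p$ of its collinear triple $p,q,q'$. There are $O(sr)$ charges to $p$ with
$o_p\in\{q,q'\}$.

For any other charge, $q$ and $q'$ lie on a common ray from $p$, in one of the
open halfplanes bounded by the line $po_p$. A point $z$ in that halfplane with
$\angle o_ppz>\angle o_ppq$ would be separated from $o_p$ by the line $pq$, and
then neither side would have depth $0$. So the critical time is a breakpoint of
the upper envelope of the angles $\angle o_ppz$, taken over the points $z$ in
that halfplane. Each $z$ lies there during at most $s+1$ intervals, and two
such angles agree at most $s$ times. Hence $p$ is charged $O(r\beta)$ times.

Now, following \cite{CS}, select each point of $P$ independently with
probability $\rho=1/(k+1)$. A side of depth at most $k$ becomes a side of depth
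$0$ for the sample with probability at least $\rho^3(1-\rho)^k\ge\rho^3/e$. The
size $r$ of the sample satisfies
$\Exp[r^2]\le\rho^2n^2+\rho n\le 2\rho^2n^2$. The number of sides of depth at
most $k$ is therefore $O(\rho^{-3}\cdot\rho^2n^2\beta)$, as claimed.
\end{proof}

\begin{lemma}\label{Lem:Weight}
$\Exp[W]=O(n^2\beta\log n)$.
\end{lemma}

\begin{proof}
For disjoint sets $A,Z\subseteq P$, let $[A\prec Z]$ be $1$ if every point of
$A$ precedes every point of $Z$, and $0$ otherwise. Its expectation is
$1/\binom{|A|+|Z|}{|A|}$.

\smallskip
\noindent{\it Cells created during the motion.}
Fix a critical time $t$ with collinear triple $A=\{a,b,d\}$, and fix the
ordered pair $(a,b)$. Let $k$ be the depth of the side $\sigma$ to its left.
List the points outside $A$ that belong to $H(a,b)$ at some time after $t$ as
$z_1,z_2,\ldots$. The $k$ points in $\sigma$ come first, and the others follow
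in the order of their first entry into $H(a,b)$ after $t$. Put
$Z_j=\{z_1,\ldots,z_j\}$. These sets depend only on the motion, and not on the
random order.

Suppose that a cell $\Delta$ with base $(a,b)$ is created at $t$. Then
$K(\Delta)\setminus\{d\}=Z_M$ for some $M\ge k$, and $w(\Delta)\le M+1$. By
Lemma \ref{Lem:Late}, the point $d$ either is the apex of $\Delta$ or precedes
it. The apex is the first point of $K(\Delta)$, and $a,b$ precede it. Hence
$[A\prec Z_j]=1$ for all $j\le M$, and
\begin{equation}\label{Eq:Birth}
w(\Delta)^2\le (M+1)^2\le
(k+1)^2\,[A\prec Z_k]+\sum_{j>k}(2j+1)\,[A\prec Z_j].
\end{equation}
The right-hand side is defined and nonnegative whether or not a cell is
created. Its expectation is at most
\[
\frac{(k+1)^2}{\binom{k+3}{3}}+\sum_{j>k}\frac{2j+1}{\binom{j+3}{3}}
\le \frac{6}{k+1}+\sum_{j>k}\frac{12}{(j+1)(j+2)}\le\frac{18}{k+1}.
\]
Each side lies to the left of three ordered pairs of its triple. So a side of
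depth $k$ contributes at most $54/(k+1)$ to $\Exp[W]$. By Lemma
\ref{Lem:Shallow}, there are $O(2^in^2\beta)$ sides with
$2^i\le k+1<2^{i+1}$, and together they contribute $O(n^2\beta)$. Summing over
the $O(\log n)$ values of $i$ gives $O(n^2\beta\log n)$.

\smallskip
\noindent{\it Cells present at time $0$.}
Fix an ordered pair $(a,b)$. List the points that ever belong to $H(a,b)$ in
the order of their first entry, starting with those present at time $0$, and
let $Z_j$ consist of the initial $j$ entries. If a cell $\Delta$ with base
$(a,b)$ exists at time $0$, then $K(\Delta)=Z_{w(\Delta)}$, so
\begin{equation}\label{Eq:Initial}
w(\Delta)^2\le\sum_{j\ge1}(2j-1)\,[\{a,b\}\prec Z_j].
\end{equation}
The right-hand side has expectation at most
$\sum_{j\le n}(2j-1)/\binom{j+2}{2}=O(\log n)$. All pairs together contribute
$O(n^2\log n)$.
\end{proof}

\begin{theorem}\label{Thm:Changes}
Let $P$ be a set of $n$ points that move continuously in the plane, in general
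position, so that no triple is collinear more than $s$ times. Then the expected
number of discrete changes in $\T(P)$ is $O(n^2\beta_{s+2}^2(n)\log n)$.
\end{theorem}

\begin{proof}
Every edge of $\T(P)$ lies on the boundary or in the interior of a cell. The
creation or destruction of a cell $\Delta$ affects $O(w(\Delta))$ edges. In
between, its boundary edges stay in $\T(P)$, and Proposition \ref{Prop:Cell}
bounds the changes in its interior. The total is $O(\beta W)$, and Lemma
\ref{Lem:Weight} completes the proof.
\end{proof}

\begin{corollary}\label{Cor:Det}
Given the initial orientations of all triples and the sequence of collinear
triples, one can compute deterministically, in polynomial time, an order of $P$
for which $\T(P)$ undergoes $O(n^2\beta_{s+2}^2(n)\log n)$ discrete changes.
\end{corollary}

\begin{proof}
Let $W^*$ be the sum of all the right-hand sides of (\ref{Eq:Birth}) and
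(\ref{Eq:Initial}). We have shown that $W\le W^*$ and
$\Exp[W^*]=O(n^2\beta\log n)$. The variable $W^*$ is an explicit linear
combination of polynomially many indicators $[A\prec Z]$.

Condition on a prefix of the order. If the prefix contains a point of $Z$, then
$[A\prec Z]$ is determined. Otherwise its conditional expectation is
$1/\binom{|A'|+|Z|}{|A'|}$, where $A'$ is the set of points of $A$ outside the
prefix. We can therefore extend the prefix one point at a time, always choosing
a point that minimizes the conditional expectation of $W^*$. The resulting
order satisfies $W\le\Exp[W^*]$, and the number of changes is $O(\beta W)$.
\end{proof}

\section{Maintaining $\T(P)$ under Motion}\label{Sec:KDS}

We return to the random order. As is usual for a KDS, we assume that the
orientation of a triple just before or just after a given time, and the next
time at which it is collinear, can be computed in constant time.

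\medskip
\noindent{\bf The stored structure.}
To treat the boundary of the hull uniformly, we add a formal point $p_\infty$
that is last in the order and belongs to every set $H(a,b)$. This creates an
\emph{outer cell} $(a,b,p_\infty)$ for each edge of $\CH(P)$. Lemma
\ref{Lem:Late} remains true for outer cells if $p_\infty$ is regarded as the
first point in a side of depth $0$. The other cells are called \emph{ordinary}.

We keep all cells in a balanced search tree, indexed by each of their three
directed edges. For an ordinary cell $(a,b,c)$ we keep two lists: the
\emph{$\theta$-list} of $Q\cup\{b,c\}$ and the \emph{$\varphi$-list} of
$Q\cup\{c\}$. They are sorted by the respective angles, and stored as balanced
search trees with links between consecutive elements. We also keep the pointers
$L(p)$ and $R(p)$ for $p\in Q$, which by Lemma \ref{Lem:Inner} represent the
edges explicitly. The total size is $O(n)$. Given $Q$, the data of a cell can
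be built in $O((|Q|+1)\log n)$ time, by sorting and one scan with a stack.

\medskip
\noindent{\bf The certificates.}
Each certificate asserts the current orientation of one triple. There are
$O(n)$ of them, of two kinds.

\smallskip
\noindent{\it Order certificates.} In an ordinary cell $(a,b,c)$, we certify
$(a,p,q)$ for all consecutive $p,q$ in the $\theta$-list, and $(b,p,q)$ for all
consecutive $p,q$ in the $\varphi$-list. If $Q$ is empty, this certifies the
orientation of the cell itself.

\smallskip
\noindent{\it Convexity certificates.} For any two cells $(x,u,v)$ and
$(u,y,v)$ with a common apex $v$, possibly $p_\infty$, we certify $(x,u,y)$.

\begin{lemma}\label{Lem:Detect}
If the set of cells or one of the lists changes at time $t$, then a certificate
fails at $t$.
\end{lemma}

\begin{proof}
Consider first a point $p$ that is interior to a cell $(a,b,c)$ and reaches its
boundary at time $t$. If $p$ reaches $ab$ or $ac$, then just before $t$ it is
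adjacent to $b$ or to $c$, respectively, in the $\theta$-list. If it reaches
$bc$, it is adjacent to $c$ in the $\varphi$-list. In each case an order
certificate fails. An order certificate also fails when two interior points
swap in a list. This covers all changes that leave the set of cells intact.

Suppose now that the set of cells changes. Let $x,u,y$ be the collinear triple,
with $u$ in the middle. By Lemma \ref{Lem:Late}, some side $\sigma$ is late.
Let $v$ be its first point, and name $x,y$ so that $\sigma$ is to the left of
$(x,y)$, and hence also of $(x,u)$ and $(u,y)$. Consider the situation just
before $t$.

If $u\in H(x,y)$, then $y\notin H(x,u)$ and $x\notin H(u,y)$. By Lemma
\ref{Lem:Late}(i), both $(x,u,v)$ and $(u,y,v)$ are cells, and their convexity
certificate fails.

If $u\notin H(x,y)$, then $(x,y,v)$ is a cell. Since $u$ lies to the right of
$(x,y)$, the edge $xy$ also bounds an ordinary cell on its right. If $u$ is the
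third corner of that cell, then the cell collapses at $t$. It has no interior
points, since only three points are collinear at $t$, so its single certificate
fails. Otherwise $u$ is interior to that cell and reaches its boundary, which
is the case treated first.
\end{proof}

\noindent{\bf Processing an event.}
A failing certificate identifies the collinear triple $x,u,y$, again with $u$
in the middle. We repair the structure in three steps, and update the affected
certificates as we go.

\smallskip
\noindent{\it Step 1: replacing cells.}
A side is late if and only if, just before $t$, one of the three ordered pairs
that have it on their left is the base of a cell whose apex comes after $x$,
$u$ and $y$. Indeed, the proof of Lemma \ref{Lem:Detect} exhibits such a cell
for every late side. Conversely, such an apex is the first point in the side,
which is therefore late. So six searches find the late sides and their first
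points. Lemma \ref{Lem:Late} then specifies the $O(1)$ cells to be destroyed
and created.

For a point $p\notin\{x,u,y\}$, no triple containing $p$ changes its
orientation at $t$. So $p$ neither becomes nor ceases to be a corner of a cell
(Lemma \ref{Lem:Cells}), and it neither enters nor leaves a surviving cell.
Thus we find the interior points of the new cells by testing $x,u,y$ and the
interior points of the destroyed cells. We build the new cells from scratch.

\smallskip
\noindent{\it Step 2: a point enters or leaves a surviving cell.}
This happens exactly in the surviving ordinary cells that have $xy$ as an edge,
and the point is $u$. We update the two lists in $O(\log n)$ time.

To update the pointers, let $v^-$ and $v^+$ be the neighbors of $u$ in the
$\theta$-list. Follow the chains
\[
v^-,\ L(v^-),\ L(L(v^-)),\ldots\qquad\text{and}\qquad
v^+,\ R(v^+),\ R(R(v^+)),\ldots
\]
up to the first element of each whose $\varphi$-value exceeds $\varphi(u)$.
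These two last elements are $L(u)$ and $R(u)$. The earlier elements are exactly
the points whose pointer toward $u$ ($R$ in the first chain, $L$ in the second)
has to change. If $u$ is inserted, these pointers are set to $u$. If $u$ is
deleted, each is set to the first element of the other chain with a larger
$\varphi$-value. Since $\varphi$ increases along both chains, one merge finds
all these elements. The time is constant per changed edge.

\smallskip
\noindent{\it Step 3: two interior points $p,q$ of a cell swap in a list.}
Suppose that they swap in the $\theta$-list, with $\varphi(p)<\varphi(q)$. We
delete $p$ and reinsert it on the other side of $q$, as in Step 2. The deletion
redirects pointers on one side of the pair from $p$ to $q$. The insertion
redirects pointers on the other side from $q$ to $p$. No update is undone, so
the time is $O(\log n)$ plus a constant per changed edge.

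Suppose that they swap in the $\varphi$-list, with $\varphi(p)<\varphi(q)$
before the swap. Only the pointers of $p$ and $q$ can change. If $R(p)=q$, we
set $R(p):=R(q)$ and $L(q):=p$. If $L(p)=q$, we set $L(p):=L(q)$ and $R(q):=p$.
Otherwise some point between them in the $\theta$-list has a larger
$\varphi$-value than both, and no pointer changes.

\medskip
\noindent{\bf Performance.}
We need one more estimate, for a single moment of time.

\begin{lemma}\label{Lem:Incident}
Fix a non-critical time and a point $a\in P$. The expected sum of $|Q|+1$, over
the ordinary cells that have $a$ as an endpoint of their base, is $O(\log n)$.
\end{lemma}

\begin{proof}
Let $k_b$ be the number of points of $P$ in $H(a,b)$. An ordinary cell with
base $(a,b)$ exists with probability at most $1/\binom{k_b+2}{2}$, and it
satisfies $|Q|+1\le k_b$. So its expected contribution is at most $2/(k_b+1)$.
For any two points $b,b'\ne a$, either $b'\in H(a,b)$ or $b\in H(a,b')$. Hence,
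if $N$ points have $k_b\le k$, then $\binom N2\le Nk$, so $N\le 2k+1$. It
follows that $\sum_b 2/(k_b+1)=O(\log n)$. Bases $(b,a)$ are symmetric.
\end{proof}

\begin{theorem}\label{Thm:KDS}
Under the assumptions of Theorem \ref{Thm:Changes}, the triangulation $\T(P)$
can be maintained by a kinetic data structure of size $O(n)$. It processes an
expected number of $O(n^2\beta_{s+2}(n)\log n)$ events, in
$O(n^2\beta_{s+2}(n)\log^2 n)$ expected total time. For every fixed critical
time, the expected time spent on the update at that time is $O(\log n)$.
\end{theorem}

\begin{proof}
Correctness follows from Lemma \ref{Lem:Detect} and the three steps above.

An order certificate of a cell $\Delta=(a,b,c)$ involves $a$ or $b$ and two
more points of $K(\Delta)\cup\{a,b\}$. Such certificates therefore fail
$O(w(\Delta)^2)$ times, and $O(W)$ times over all cells. When the convexity
certificate of $(x,u,v)$ and $(u,y,v)$ fails, $v$ is the first point in one of
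the sides, and $x,u,y$ precede it. So that side is late. By Lemma
\ref{Lem:Shallow}, the expected number of late sides is
$O(\sum_{i\ge0}2^in^2\beta/2^{3i})=O(n^2\beta)$. Lemma \ref{Lem:Weight} now
gives the bound on the number of events.

We spend $O(\log n)$ time per event, $O(w(\Delta)\log n)$ time to create or
destroy an ordinary cell $\Delta$, and constant time per changed edge. By Lemma
\ref{Lem:Weight} and Theorem \ref{Thm:Changes}, the expected total is
$O(n^2\beta\log^2n+n^2\beta^2\log n)=O(n^2\beta\log^2 n)$.

Finally, fix a critical time. A side of depth $k$ is late with probability
$1/\binom{k+3}{3}$, and in that case Step 1 spends $O((k+1)\log n)$ time on it.
So Step 1 takes $O(\log n)$ expected time. Steps 2 and 3 affect $O(1)$ cells,
at a cost of $O(\log n+|Q|)$ each. Every such cell has an endpoint of its base
in the collinear triple, so Lemma \ref{Lem:Incident} bounds the expected cost
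by $O(\log n)$.
\end{proof}

\noindent{\bf Responsiveness and locality.}
The last bound in Theorem \ref{Thm:KDS} is an expectation over all orders,
including those for which the given critical time is not an event. It does not
exclude occasional events that change many edges.

As for locality, a point takes part in $O(1)$ certificates as an interior point
of a cell. By Lemma \ref{Lem:Incident}, it takes part in an expected number of
$O(\log n)$ certificates as an endpoint of a base. However, it also takes part
in $O(1)$ certificates for each cell of which it is the apex, and a point that
faces a long convex chain can be the apex of many cells. A change in the flight
plan of such a point is therefore expensive. We do not know whether the bound
of Theorem \ref{Thm:Changes} can be combined with the locality achieved in
\cite{KRS}.

\end{document}
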